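\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Diagonal Metrics of Constant Curvature.\\
Arbitrary Functions in the Bourlet System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many arbitrary functions of one variable can enter a
closed-form solution of the $n$-dimensional Bourlet, or intrinsic
generalised sine-Gordon, equations. Quadratures, ordinary differential
equations, B\"acklund transformations and implicitly defined arguments
are all allowed. The maximum is exactly $2\lfloor (n-1)/2\rfloor$,
against $n(n-1)$ for the general solution. It is attained by a formula
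without quadratures, which gives real solutions smooth on all of
$\R^n$. An extension of this formula contains the elliptic solutions of
Razumov and Saveliev. For the multidimensional wave and Liouville
equations the maximum is $2\lfloor n/2\rfloor$.
\end{abstract}

\section{Introduction}

The integrable equations of classical differential geometry differ
greatly in how explicitly they can be solved. The wave and Liouville
equations have general solutions written through two arbitrary
functions, and the sine-Gordon equation has no such solution. This
paper finds the form which that distinction takes in higher dimensions.

Consider, in coordinates $z^1,\dots,z^n$, $n\ge2$, a diagonal metric
$\sum_i\beta_i^2\,dz^i\otimes dz^i$. Its {\it Lam\'e coefficients}
$\beta_i$ determine the {\it rotation coefficients} $\gamma_{ij}$ by
\begin{equation}
\partial_i\beta_j=\gamma_{ij}\beta_i. \label{b1}
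\end{equation}
In (\ref{b1})--(\ref{b6}) the indices $i,j,l$ are distinct. The metric
has constant sectional curvature $k$ precisely when
\begin{align}
&\partial_l\gamma_{ij}=\gamma_{il}\gamma_{lj}, \label{b2}\\
&\partial_i\gamma_{ij}+\partial_j\gamma_{ji}
+\sum_{l\ne i,j}\gamma_{li}\gamma_{lj}+k\beta_i\beta_j=0, \label{b3}
\end{align}
see \cite{Dar10,RSa96}. We add the condition
\begin{equation}
\sum_{i=1}^n\beta_i^2=c \label{b4}
\end{equation}
with a constant $c$. Differentiation of (\ref{b4}) gives the first of
the equations
\begin{align}
&\partial_i\beta_i+\sum_{l\ne i}\gamma_{il}\beta_l=0, \label{b5}\\
&\partial_j\gamma_{ij}+\partial_i\gamma_{ji}
+\sum_{l\ne i,j}\gamma_{il}\gamma_{jl}=0, \label{b6}
\end{align}
and its compatibility with (\ref{b1}) gives the second. We call
(\ref{b1})--(\ref{b6}) the {\it Bourlet system} for $U=(\beta,\gamma)$.
In this form it also makes sense where some $\beta_i$ vanish. Complex
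values of $U$, $k$ and $c$ are allowed. The Bourlet equations proper
have $k=c=1$. For $n=2$ the cases $kc\ne0$, $k=0$ and $c=0\ne k$ are the
sine-Gordon, wave and Liouville equations, and their names are also used
for $n>2$ \cite{BTe91,RSa96}.

The system describes isometric immersions of $n$-dimensional space forms
into $(2n-1)$-dimensional ones, and its general solution depends on
$n(n-1)$ functions of one variable \cite{Dar10,Ami81,TTe80}. It has been
studied by B\"acklund transformations \cite{TTe80,BTe91}, inverse
scattering \cite{ABT86}, symmetry reduction \cite{TWi93,BFT96}, loop
groups \cite{FPe96,BDPT02} and Ribaucour transformations
\cite{DTo02,GTo17}. The resulting multisoliton and finite type solutions
depend on finitely many constants.

Razumov and Saveliev \cite{RSa96} raised the problem of an explicit form
of the solutions for $n>2$. They solved (\ref{b1})--(\ref{b3}) with $n$
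arbitrary functions. When (\ref{b4}) is imposed, these functions become
Jacobi amplitudes, and only $2n$ constants remain. Without (\ref{b4}),
wide classes of flat diagonal metrics are supplied by the methods of
Zakharov \cite{Zak98} and Krichever \cite{Kri97}. With (\ref{b4}), special
geometric classes involving arbitrary functions go back to Bianchi
\cite{Bia24} and Aminov \cite{Ami81}. To our knowledge, the largest
number of functions that an explicit solution can contain was not known
for any $n>2$.

To pose this question precisely, take holomorphic maps $G_i$ and $H$ on
a connected open set $\mathcal O\subset\C^n\times\C^M\times\C^{r(m+1)}$,
where $M\ge r$, and consider
\begin{equation}
\partial_iy=G_i(z,y,Jf(y)),\qquad U=H(z,y,Jf(y)). \label{fam}
\end{equation}
Here $y=(y^1,\dots,y^M)$, and $Jf(y)$ is the collection of the
derivatives $f_a^{(j)}(y^a)$, $1\le a\le r$, $0\le j\le m$, of $r$
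functions of one variable. We call (\ref{fam}) a {\it closed-form family}
if the following holds for all holomorphic germs $f_a$ and all
$(z_0,y_0)$ with $(z_0,y_0,Jf(y_0))\in\mathcal O$: the first system has
a local solution with $y(z_0)=y_0$, and the corresponding $U$ satisfies
the Bourlet system.

This notion is wide. The unknowns $y$ may be quadratures, elliptic or
other solutions of ordinary differential equations, or the auxiliary
functions of any finite number of B\"acklund transformations. The
arguments $y^a$ may themselves depend on the $f_a$. Real analytic
formulas are included by complexification. General integral equations
and infinite series in the $f_a$ are not included.

Some of the $f_a$ may be redundant, so we count them through the
solutions. The $N$-jet of $U$ at $z$ is a holomorphic function of $z$,
$y(z)$ and the numbers $f_a^{(j)}(y^a)$, $j\le m+N$. Let $d_N$ be its
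maximal rank with respect to all these arguments except $z$. The
{\it number of arbitrary functions} of the family is
\[
\nu=\limsup_{N\to\infty}d_N/N .
\]

In the present work we prove the following theorem. {\it For every
$n\ge2$ and all $k,c\in\C$, the largest value of $\nu$ among the
closed-form families of solutions of the Bourlet system is}
\begin{equation}
\nu_{\max}=
\begin{cases}
2\lfloor (n-1)/2\rfloor, & kc\ne0,\\
2\lfloor n/2\rfloor, & kc=0.
\end{cases} \label{main}
\end{equation}
{\it It is attained by formulas without quadratures, for which generically
all $\beta_i\ne0$. For $c=1$ and real $k$, in particular for the Bourlet
equations proper, it is attained by the solutions {\rm(\ref{sol})}, which
are real and smooth on all of $\R^n$.}

Thus for every $n\ge3$ the constants of \cite{RSa96} can be supplemented
by arbitrary functions, and no closed-form construction can give more of
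them than (\ref{sol}). Since $\nu_{\max}<n(n-1)$ for $n\ge3$, the general
solution has no closed form, even in the wave and Liouville cases. The
solutions are constructed in Sections 2 and 3. The upper bound is proved
in Sections 4 and 5.

For $n=2$ the bound is a version of Lie's theorem on the equation
$u_{xy}=F(u)$ \cite{Lie81}. Passing from a closed-form solution to finite
solutions of the linearised equation is also a classical idea, see
\cite{Gou98,AKa97}, and \cite{Kru11} for overdetermined systems. Section 2
uses the Ribaucour transformation of Bianchi and of Dajczer and Tojeiro
\cite{Bia24,DTo02}. The idea of dressing a background which carries an
arbitrary wave was used for the three-wave equations by Degasperis and
Lombardo \cite{DLo06}. For $k=-1$, $c=1$ the value (\ref{main}) is also
reached by the familiar warped products recalled in Section 3. The main
new point is the matching upper bound in all dimensions.

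\section{Bourlet equations}

We start from a zero curvature representation of the type used in
\cite{BDPT02,DTo02}. For $\Psi=(p,q,s)\in\C^n\times\C^n\times\C$ and a
parameter $\lambda$, consider the linear system
\begin{equation}
\begin{aligned}
&\partial_jp_i=\gamma_{ij}p_j, &&
\partial_ip_i=-\sum_{l\ne i}\gamma_{li}p_l+\lambda q_i-k\beta_is,\\
&\partial_jq_i=\gamma_{ji}q_j, &&
\partial_iq_i=-\sum_{l\ne i}\gamma_{il}q_l+\lambda p_i,\qquad
\partial_is=\beta_ip_i,
\end{aligned} \label{lax}
\end{equation}
where $j\ne i$. It is compatible for every $\lambda$ when $U$ solves the
Bourlet system. Indeed, given (\ref{b1}) and (\ref{b2}), the expressions
$[\partial_i,\partial_j]p_i$ and $[\partial_i,\partial_j]q_i$ equal the
left sides of (\ref{b3}) and (\ref{b6}) multiplied by $p_j$ and $q_j$,
and the other commutators vanish. With $|q|^2=\sum q_i^2$ and
$|p|^2=\sum p_i^2$, system (\ref{lax}) gives
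\[
\partial_i|q|^2=2\lambda p_iq_i=\partial_i(|p|^2+ks^2).
\]
It therefore preserves the quadratic form
\begin{equation}
\langle\Psi,\Psi\rangle=|p|^2-|q|^2+ks^2 . \label{form}
\end{equation}

Let $\Psi$ be a solution such that
\begin{equation}
\langle\Psi,\Psi\rangle=0,\qquad \sum_i\beta_iq_i=\lambda s,\qquad
|q|^2\ne0, \label{null}
\end{equation}
and put
\begin{equation}
\tilde\beta_i=\beta_i-\mu sq_i,\qquad
\tilde\gamma_{ij}=\gamma_{ij}-\mu p_iq_j,\qquad \mu=2\lambda/|q|^2 .
\label{rib}
\end{equation}
This is the Ribaucour transformation. We shall apply it to a solution
with vanishing Lam\'e coefficients, so we verify it directly. From
$\partial_i\mu=-\mu^2p_iq_i$ one finds
\begin{align*}
\partial_i\tilde\beta_j&=(\gamma_{ij}-\mu p_iq_j)(\beta_i-\mu sq_i),\\
\partial_l\tilde\gamma_{ij}&=(\gamma_{il}-\mu p_iq_l)(\gamma_{lj}-\mu p_lq_j),
\end{align*}
which are (\ref{b1}) and (\ref{b2}). The vector $\tilde\beta$ is the
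reflection of $\beta$ in the hyperplane $q^\perp$, so (\ref{b4}) is
preserved. The left sides of (\ref{b3}), (\ref{b5}) and (\ref{b6}) become
\begin{gather*}
\mu q_iq_j\bigl(\mu(|p|^2+ks^2)-2\lambda\bigr),\qquad
\mu p_i\Bigl(\mu s|q|^2-\lambda s-\sum_l\beta_lq_l\Bigr),\\
\mu p_ip_j(\mu|q|^2-2\lambda),
\end{gather*}
and they vanish by (\ref{null}). Hence (\ref{rib}) is a solution with the
same $k$ and $c$.

Multiplying $\beta$ by a nonzero constant preserves $kc$, so for $c\ne0$
it suffices to treat $c=1$. We write the computation for real data. The
resulting identities extend analytically to complex data. Put
$n_0=\lfloor(n-1)/2\rfloor$ and
\[
u_a=z^{2a-1}+z^{2a},\qquad v_a=z^{2a-1}-z^{2a},\qquad 1\le a\le n_0 .
\]
For any functions $A_a(u_a)$ and $B_a(v_a)$ set
\begin{equation}
\gamma_{2a-1,2a}=A_a+B_a,\qquad \gamma_{2a,2a-1}=-A_a+B_a, \label{seed}
\end{equation}
let all other $\gamma_{ij}$ be zero, and take $\beta_i=\delta_{in}$.
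The pairs $\{2a-1,2a\}$ are disjoint and do not contain $n$, so all
products in the differential equations of the Bourlet system vanish. The
derivative terms cancel, and we have a solution.

For this solution system (\ref{lax}) splits into blocks. In the block of
the $a$-th pair, the combinations $P=p_{2a-1}+\I p_{2a}$ and
$Q=q_{2a-1}+\I q_{2a}$ satisfy, with the index $a$ omitted,
\begin{align*}
\partial_uP&=-\I AP+\tfrac\lambda2Q, & \partial_vP&=\I BP+\tfrac\lambda2\bar Q,\\
\partial_uQ&=\I AQ+\tfrac\lambda2P, & \partial_vQ&=\I BQ+\tfrac\lambda2\bar P .
\end{align*}
The products $P=\bar F(u)G(v)$ and $Q=F(u)G(v)$ solve these equations if
\begin{equation}
F'=\I AF+\tfrac\lambda2\bar F,\qquad G'=\I BG+\tfrac\lambda2\bar G, \label{FG}
\end{equation}
and they satisfy $|P|=|Q|$. Since $A$ and $B$ are at our disposal,
(\ref{FG}) needs no integration. Choose functions $f_a(u_a)$ and
$g_a(v_a)$ with $|f_a'|<1$, $|g_a'|<1$, and put
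\[
\varphi_a=\tfrac12\arccos f_a',\qquad \psi_a=\tfrac12\arccos g_a' .
\]
Then $F=e^{\lambda f_a/2+\I\varphi_a}$ and $G=e^{\lambda g_a/2+\I\psi_a}$
satisfy (\ref{FG}) with
\begin{equation}
A_a=\varphi_a'+\tfrac\lambda2\sin2\varphi_a,\qquad
B_a=\psi_a'+\tfrac\lambda2\sin2\psi_a . \label{AB}
\end{equation}
For even $n$ the index $n-1$ is unpaired, and we take
$p_{n-1}=q_{n-1}=e^{\lambda z^{n-1}}$. For $\lambda\ne0$ the last block has
the solution
\[
q_n=e^{\kappa z^n},\qquad p_n=\kappa q_n/\lambda,\qquad s=q_n/\lambda,
\qquad \kappa^2=\lambda^2-k .
\]
Conditions (\ref{null}) hold. Dropping the tilde in (\ref{rib}), we
arrive at the solution
\begin{equation}
\beta_i=\delta_{in}-\frac{2q_nq_i}{q_1^2+\dots+q_n^2}, \label{sol}
\end{equation}
where
\begin{align*}
&q_{2a-1}=e^{\lambda(f_a+g_a)/2}\cos(\varphi_a+\psi_a),\qquad
q_{2a}=e^{\lambda(f_a+g_a)/2}\sin(\varphi_a+\psi_a),\\
&q_{n-1}=e^{\lambda z^{n-1}}\ \text{ for even } n,\qquad
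q_n=e^{\sqrt{\lambda^2-k}\,z^n}.
\end{align*}

For real $\lambda\ne0$ with $\lambda^2>k$ the denominator is positive.
Hence $\beta$ and $\gamma$ are real and smooth on $\R^n$ for all smooth
$f_a,g_a$ on $\R$ with derivatives in $(-1,1)$. The metric is
nondegenerate wherever $2q_n^2\ne|q|^2$ and all $f_a'+g_a'\ne0$. For
generic functions the solution depends on every coordinate, and by
(\ref{rib}) none of its rotation coefficients vanishes identically. By
comparison, the elliptic solutions of \cite{RSa96} are independent of
$z^1$ and have $\gamma_{ij}=0$ for $i<j$.

Formula (\ref{sol}) is a closed-form family in which the $y$'s are the
$u_a$ and $v_a$, up to additive constants. Let us count its functions. By
(\ref{rib}), (\ref{seed}) and (\ref{AB}),
\[
\gamma_{2a-1,2a}-\gamma_{2a,2a-1}=-\frac{f_a''}{\sqrt{1-f_a'^2}}+\dots,
\qquad
\gamma_{2a-1,2a}+\gamma_{2a,2a-1}=-\frac{g_a''}{\sqrt{1-g_a'^2}}+\dots,
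\]
where the dots contain derivatives of order at most one. Differentiate
these expressions $j$ times, $0\le j\le N$, with respect to $u_a$ and
$v_a$ respectively. The Jacobian matrix of the results with respect to
the $f_a^{(j+2)}$, $g_a^{(j+2)}$ is triangular and invertible. Therefore
$d_N\ge2n_0(N+1)$, and {\it the family {\rm(\ref{sol})} has
$\nu=2\lfloor(n-1)/2\rfloor$.}

Elliptic factors can be attached as in \cite{RSa96}. If a metric
$\hat g$ has curvature $1$, so does $d\chi^2+\sin^2\chi\,\hat g$. Let
$\chi=\chi(z^j)$ and $\chi'^2=c_j-c_{j-1}\sin^2\chi$. This step then
changes the constant in (\ref{b4}) from $c_{j-1}$ to $c_j$. Start with the
solution $\hat\beta$ given by (\ref{sol}) in dimension $n_1\le n$, with $k$
replaced by $c_{n_1}$. For nonzero constants $c_{n_1},\dots,c_n$ we obtain
the solution with $k=1$, $c=c_n$,
\begin{equation}
\beta_i=\sqrt{c_{n_1}}\,\hat\beta_i\prod_{j>n_1}\sn_j\quad(i\le n_1),
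\qquad
\beta_i=\sqrt{c_i}\,\dn_i\prod_{j>i}\sn_j\quad(i>n_1). \label{ell}
\end{equation}
Here $\sn_j$ and $\dn_j$ have the argument $\sqrt{c_j}(z^j-z_0^j)$ and the
modulus $\sqrt{c_{j-1}/c_j}$. For $n_1=1$ one has $\hat\beta_1=-1$, and up
to this sign (\ref{ell}) is the elliptic solution of \cite{RSa96}. For
$n_1=n$, and also for $n_1=n-1$ if $n$ is even, it has the maximal number
of arbitrary functions.

In the first new case, $n=3$ and $k=c=1$, formula (\ref{sol}) gives the
metric
\[
\frac{\cos^2\theta\,(dz^1)^2+\sin^2\theta\,(dz^2)^2}{\cosh^2W}
+\tanh^2W\,(dz^3)^2,
\]
where, with $f=f(z^1+z^2)$ and $g=g(z^1-z^2)$,
\[
\theta=\tfrac12(\arccos f'+\arccos g'),\qquad
W=\tfrac\lambda2(f+g)-\sqrt{\lambda^2-1}\,z^3 .
\]

\section{Wave and Liouville type equations}

For $kc=0$ we can use all the pairs, so now $1\le a\le\lfloor n/2\rfloor$.

Let $k=0$. Take the rotation coefficients (\ref{seed}) with $A_a=f_a'$,
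$B_a=g_a'$. Equations (\ref{b1}) and (\ref{b5}) coincide with the
equations (\ref{lax}) for $q$ at $\lambda=0$. They give
\begin{equation}
\beta_{2a-1}\pm\I\beta_{2a}=C_a^\pm e^{\pm\I(f_a(u_a)+g_a(v_a))},\qquad
\beta_n=C\ \text{ for odd } n. \label{wave}
\end{equation}
This is a direct sum of d'Alembert solutions. Condition (\ref{b4}) reads
$\sum_aC_a^+C_a^-+C^2=c$, with $C$ omitted for even $n$. For every $c$ it
can be met with no $\beta_i$ identically zero. The rotation coefficients
determine $f_a'$ and $g_a'$, so $\nu=2\lfloor n/2\rfloor$.

Let $c=0$ and $k\ne0$. For odd $n$ take (\ref{wave}) with $c=0$ and $C=1$,
and divide all $\beta_i$ by $\sqrt{-k}\,z^n$. Since $z^n$ is a Cartesian
coordinate of the flat metric (\ref{wave}), the new metric has curvature
$k$. The coefficients $\gamma_{2a-1,2a}$ and $\gamma_{2a,2a-1}$ are
unchanged, so $\nu=n-1$. For even $n$ take the analogue of Liouville's
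formula,
\[
\beta_{2a-1}=\frac{2\sqrt{f_a'(u_a)g_a'(v_a)}}
{\sqrt{-k}\,\bigl(f_1(u_1)+g_1(v_1)\bigr)},\qquad
\beta_{2a}=\I\beta_{2a-1}.
\]
With $f_a=X_a+\I Y_a$ and $g_a=X_a-\I Y_a$ the metric equals
$-\sum_a(dX_a^2+dY_a^2)/(kX_1^2)$, which has curvature $k$. For $j\ge1$
the highest terms of $\partial_{u_a}^j\log\beta_{2a-1}$ and
$\partial_{v_a}^j\log\beta_{2a-1}$ are $f_a^{(j+1)}/(2f_a')$ and
$g_a^{(j+1)}/(2g_a')$. Hence $d_N\ge nN$ and $\nu=n$. Thus
{\it the values {\rm(\ref{main})} are attained in all cases.}

The warped products mentioned in the introduction are obtained from a
solution $\hat\beta$ of the form (\ref{wave}) in dimension $n-1$ with
$c=1$. One sets $\beta_i=\hat\beta_i/\cosh z^n$ for $i<n$ and
$\beta_n=\tanh z^n$, which gives $k=-1$, $c=1$.

\section{Linearised equations}

We turn to the upper bound. Fix a closed-form family (\ref{fam}). All
functions in this section and the next are holomorphic.

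First we choose a generic member. For each $N$ the rank $d_N$ is attained
outside a proper analytic subset of $\mathcal O\times\C^{rN}$. Choose a
point of $\mathcal O$, and choose all higher derivatives $f_a^{(j)}$,
$j>m$, in the unit disc. Almost every choice, in the sense of the product
measure, avoids all these subsets, and the Taylor series of the $f_a$
converge. We get a member $(f,y,U)$ of the family on a ball $\mathcal W$,
at whose centre all the ranks $d_N$ are attained. By analyticity they are
then all attained at almost every point of $\mathcal W$. We may therefore
replace $\mathcal W$, finitely many times, by any smaller ball inside it.
We do so without comment to avoid zeros of nonzero functions.

Put $t_a=y^a(z)$. Variations of the $f_a$ and of the initial value of $y$
satisfy the linearisation of (\ref{fam}),
\begin{equation}
\begin{aligned}
\partial_i\,\delta y&=\mathcal A_i\,\delta y
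+\sum_{a}\sum_{j\le m}\mathcal B_{iaj}\,\delta f_a^{(j)}(t_a),\\
\delta U&=\mathcal C\,\delta y
+\sum_a\sum_{j\le m}\mathcal C_{aj}\,\delta f_a^{(j)}(t_a),
\end{aligned} \label{lin}
\end{equation}
whose coefficients are functions of $z$. Solutions of (\ref{fam}) depend
holomorphically on parameters, so (\ref{lin}) is solvable for all germs
$\delta f_a$ and all initial values. In particular its homogeneous part has
a fundamental matrix $\Phi(z)$.

For a function $t(z)$ with $dt\ne0$, an expression
$\sum_{j=0}^d c_j(z)g^{(j)}(t)$ in an arbitrary function $g$ will be
called {\it finite}, of order $d$ if $c_d\not\equiv0$. We need the
following form of integration by parts.

Let $\nabla$ be a flat connection on a trivial bundle. Let $\sigma[g]$ be
a finite 1-form with values in this bundle, $\nabla$-closed for every $g$.
Choose coordinates $t,x^2,\dots,x^n$, put $Y=\partial/\partial t$, and write
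$\sigma[g](Y)=\sum_j\sigma_jg^{(j)}$. Repeated use of
$\sigma_jg^{(j)}=\nabla_Y(\sigma_jg^{(j-1)})-(\nabla_Y\sigma_j)g^{(j-1)}$
gives a finite section $\chi[g]$ such that
\[
\tau[g]=\sigma[g]-\nabla\chi[g]-gR\,dt,\qquad
R=\sum_j(-\nabla_Y)^j\sigma_j,
\]
vanishes on $Y$. For $X=\partial/\partial x^l$, closedness reads
$\nabla_Y(\tau[g](X))=g\nabla_XR$. If $\tau[g](X)$ were nonzero, the left
side would have positive order in $g$. Hence $\tau=0$, and
\begin{equation}
\sigma[g]=\nabla\chi[g]+gR\,dt,\qquad
\nabla_XR=0\ \text{ whenever }\ dt(X)=0 . \label{parts}
\end{equation}

Now let $t_a$ be nonconstant, and vary only $f_a$. The substitution
$\delta y=\Phi\zeta$ turns the first equation of (\ref{lin}) into
$d\zeta=\sigma[\delta f_a]$ with a finite closed form $\sigma$. By
(\ref{parts}) for the trivial connection,
\[
\zeta=\chi[\delta f_a]+\int R(t_a)\,\delta f_a(t_a)\,dt_a .
\]
Take the monic linear ordinary differential operator whose kernel is
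spanned by the components of $R$, and let $D_a$ be its formal adjoint. By
Lagrange's identity, $R\,D_ag$ is the derivative of a finite expression.
Thus {\it for $\delta f_a=D_ag$, system {\rm(\ref{lin})} has a solution
with $\delta y$ and $\delta U$ finite in $g$.} Denote this $\delta U$ by
$L_a[g]$.

Next we determine the possible phases. The differential equations of the
Bourlet system have the form
\[
\mathcal P(\partial)U=\mathcal Q(U,U),
\]
where $\mathcal P$ is a homogeneous first order operator with constant
coefficients and $\mathcal Q$ is symmetric bilinear. For a covector
$\tau\ne0$ the symbol equation $\mathcal P(\tau)(\beta,\gamma)=0$ means that
$\beta=0$ and
\[
\tau_l\gamma_{ij}=0\quad(l\ne i,j),\qquad
\tau_i\gamma_{ij}+\tau_j\gamma_{ji}=0,\qquad
\tau_j\gamma_{ij}+\tau_i\gamma_{ji}=0 .
\]
It has a nonzero solution only when $\tau$ is proportional to $d\alpha$ for
one of the linear functions
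\begin{equation}
\alpha=z^i-\varepsilon z^j,\qquad i\ne j,\quad\varepsilon=\pm1 . \label{root}
\end{equation}
We call these functions, taken up to sign, {\it characteristic}. The
solution is then a multiple of the vector $e_\alpha$ with $\gamma_{ij}=1$,
$\gamma_{ji}=\varepsilon$ and all other components zero.

A nonzero finite expression $L[g]=\sum_{j\le d}U_jg^{(j)}(t)$ which solves
the linearised Bourlet system for every $g$ will be called a
{\it finite wave}. The coefficient of $g^{(d+1)}$ in that system is
$\mathcal P(dt)U_d$. Hence $t$ is a function of some $\alpha$ in
(\ref{root}). After a change of the argument of $g$ we may assume that
$t=\alpha$, and then $U_d=\ell(z)e_\alpha$.

The coefficient $\ell$ depends on $\alpha$ only. To see this, note that the
fields $X=\partial_i+\varepsilon\partial_j$ and $X=\partial_l$, $l\ne i,j$,
span $\ker d\alpha$. For each of them, equations (\ref{b2}), (\ref{b3}) and
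(\ref{b6}) express $X(\gamma_{ij}+\varepsilon\gamma_{ji})$ as a polynomial
in $U$ which contains neither $\gamma_{ij}$ nor $\gamma_{ji}$. In the
linearisation of this relation, the coefficient of $g^{(d)}$ gives
$2X\ell=0$.

Consequently, finite waves with the same phase can be divided with
remainder. If $L$ and $L'$ have orders $d\ge d'$ and leading coefficients
$\ell$ and $\ell'$, then
\[
L[g]-L'\bigl[(\ell/\ell')\,g^{(d-d')}\bigr]
\]
is zero or a finite wave of order less than $d$. Let $\mathcal R$ be the
set of the characteristic functions which occur as phases of the nonzero
$L_a$. By Euclid's algorithm, for each $\alpha\in\mathcal R$ there is one
finite wave $L_\alpha$ such that every $L_a$ with phase $\alpha$ has the
form $L_\alpha[E_ag]$, with an ordinary differential operator $E_a$.

We can now estimate $d_N$ at a point of $\mathcal W$ where all the ranks
are attained. If $t_a$ is nonconstant, every germ $\delta f_a$ equals
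$D_ag_a$ for some germ $g_a$. If $t_a$ is constant, $\delta f_a$ enters
(\ref{lin}) through $m+1$ numbers. Hence every solution $\delta U$ of
(\ref{lin}) has the form $\sum_{\alpha\in\mathcal R}L_\alpha[g_\alpha]$
modulo a fixed finite-dimensional space. The $N$-jet of $L_\alpha[g]$
depends on at most $N+1+\operatorname{ord}L_\alpha$ numbers. Therefore
$d_N\le|\mathcal R|N+\mathrm{const}$, and
\begin{equation}
\nu\le|\mathcal R| . \label{count}
\end{equation}

The nonlinearity restricts the set $\mathcal R$. Suppose that two nonzero
waves $L_a$ and $L_b$ have phases with exactly one common index. Up to
signs, these phases are
\[
\alpha=z^i-\varepsilon z^j,\qquad \alpha'=z^j-\varepsilon'z^l,
\]
with $i,j,l$ distinct. Let $d,d'$ be the orders of the waves and
$\ell,\ell'$ their leading coefficients. Replace $f_a$ by
$f_a+\epsilon D_ae^{\xi\alpha}$ and $f_b$ by
$f_b+\epsilon'D_be^{\xi'\alpha'}$. Vary the initial value of $y$ so that
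the first variations are the finite ones found above. The coefficient of
$\epsilon\epsilon'$ in the initial value remains free.

Write the mixed derivative $\partial_\epsilon\partial_{\epsilon'}y$ at
$\epsilon=\epsilon'=0$ as $\Phi\zeta$. In linear coordinates
$x^1=\alpha$, $x^2=\alpha'$, $x^3,\dots,x^n$, differentiation of
(\ref{fam}) gives
\[
d\zeta=e^{\xi x^1+\xi'x^2}\sum_h\sigma_h\,dx^h,
\]
where the $\sigma_h$ are polynomials in $\xi,\xi'$ with coefficients
depending on $z$.

This closed form has a primitive equal to the same exponential times a
polynomial. Indeed, $\xi+\partial/\partial x^1$ is monic in $\xi$, so by
subtracting the differential of such a product we can make $\sigma_1$
independent of $\xi$. Closedness then says that
$(\xi+\partial/\partial x^1)\sigma_h$ is independent of $\xi$ for $h\ge2$,
so $\sigma_h=0$ for $h\ge2$. Finally
$(\xi'+\partial/\partial x^2)\sigma_1=0$, so $\sigma_1=0$.

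For each $\xi,\xi'$ choose the free initial value so that $\zeta$ is this
primitive. Then
$\partial_\epsilon\partial_{\epsilon'}U=e^{\xi\alpha+\xi'\alpha'}w$, with
$w$ polynomial in $\xi,\xi'$. The mixed derivative of the Bourlet system is
\begin{equation}
\mathcal P(\xi\,d\alpha+\xi'd\alpha')w+\mathcal P(\partial)w
-2\mathcal Q(U,w)
=2\ell\ell'\xi^d\xi'^{d'}\mathcal Q(e_\alpha,e_{\alpha'})+\dots,
\label{mixed}
\end{equation}
where the dots have total degree less than $d+d'$ in $\xi,\xi'$.

For generic $\xi,\xi'$ the symbol in the first term is injective. That
term therefore has degree $\deg w+1$ if $w\ne0$, and so $\deg w<d+d'$.
Let $w^*$ be the homogeneous part of $w$ of degree $d+d'-1$, which is
zero if $d=d'=0$. Take the component of (\ref{mixed}) corresponding to
$\partial_j\gamma_{il}=\gamma_{ij}\gamma_{jl}$. Its part of degree $d+d'$ is
\[
(\xi'-\varepsilon\xi)\,w^*_{il}=\ell\ell'\,\xi^d\xi'^{d'} .
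\]
Setting $\xi'=\varepsilon\xi\ne0$ gives $\ell\ell'=0$, a contradiction.

Thus {\it the index pairs $\{i,j\}$ of any two elements of $\mathcal R$ are
equal or disjoint.} Each pair carries two characteristic functions. By
(\ref{count}), $\nu\le2\lfloor n/2\rfloor$ for all $k$ and $c$. This proves
(\ref{main}) when $kc=0$ or $n$ is odd.

\section{Bourlet equations in even dimension}

It remains to treat even $n$ with $kc\ne0$. Suppose that $k\ne0$ and that
the index pairs of $\mathcal R$ cover all of $1,\dots,n$. We shall deduce
that $c=0$.

Write (\ref{lax}) as $\nabla\Psi=0$, with the flat connection
\[
\nabla=d-\lambda\sum_i\mathsf a_i\,dz^i-\omega(U).
\]
The form $\omega(U)$ is linear in $U$ and independent of $\lambda$. All
coefficients lie in the Lie algebra $\mathfrak g=\mathfrak o(2n+1,\C)$ of the
nondegenerate form (\ref{form}). The operator $\mathsf a_i$ interchanges
$p_i$ and $q_i$ and annihilates the other coordinates, and these operators
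span a Cartan subalgebra $\mathfrak h$. We identify $z$ with
$\mathsf a(z)=\sum z^i\mathsf a_i$. The weights of $\C^{2n+1}$ are then $0$
and $\pm z^i$, and the roots of $\mathfrak g$ are $\pm z^i$ and
$\pm z^i\pm z^j$.

By (\ref{b1}), (\ref{b4}) and (\ref{b5}), system (\ref{lax}) has the
polynomial solution
\begin{equation}
\Psi_0=(0,k\beta,\lambda),\qquad
\langle\Psi_0,\Psi_0\rangle=k(\lambda^2-kc). \label{psi0}
\end{equation}
We shall show that its squared length is a square in the field
$\C(\lambda)$.

We use the formal diagonalisation of Drinfeld and Sokolov \cite{DSo85}.
There is an orthogonal formal series $T=1+O(\lambda^{-1})$, with
coefficients holomorphic in $z$, such that
\begin{equation}
T^{-1}\nabla T=d-\lambda\sum_i\mathsf a_i\,dz^i-\eta, \label{diag}
\end{equation}
where $\eta$ is a 1-form with values in $\mathfrak h[[\lambda^{-1}]]$.
Recall the proof. Take a constant vector $Z$ with $\mathsf a(Z)$ regular.
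Successive conjugations by $\exp(\lambda^{-j}T_j)$, $j\ge1$, remove the
root components of $\nabla_Z$, because $\ad\mathsf a(Z)$ is invertible on
the root spaces. Let $b$ be the sum of the root components of the
transformed connection in another constant direction. Flatness gives
$(\partial_Z-\lambda\ad\mathsf a(Z)-\ad\eta(Z))b=0$, and the leading term in
$\lambda$ shows that $b=0$.

Take a nonzero wave $L_a$ with phase $\alpha=z^i-\varepsilon z^j$, order
$d$ and leading coefficient $\ell$. It is tangent to a family of
solutions, so $\sigma[g]=\omega(L_a[g])$ is closed for $\nabla$ acting in
the adjoint representation. From (\ref{lax}) one reads off
$\omega(e_\alpha)=K\,d\alpha$, where
\[
K:\ (p_i,p_j,q_i,q_j)\mapsto(-\varepsilon p_j,\ \varepsilon p_i,\ -q_j,\ q_i)
\]
and $K$ annihilates the other coordinates. Hence $K=K_++K_-$ with nonzero
root vectors $K_\pm\in\mathfrak g_{\pm\alpha}$.

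Apply (\ref{parts}) in linear coordinates with $t=\alpha$ and
$Y=\partial_i$. We obtain $\mathfrak g$-valued sections, polynomial in
$\lambda$,
\begin{align*}
R&=\lambda^d\ell\,\bigl(K_++(-1)^dK_-\bigr)+O(\lambda^{d-1}),\\
R'=\nabla_YR&=-\lambda^{d+1}\ell\,\bigl(K_+-(-1)^dK_-\bigr)+O(\lambda^d).
\end{align*}
For constant $X\in\ker d\alpha$ we have $\nabla_XR=0$, and flatness gives
$\nabla_XR'=0$. The commutator $S=[R,R']$ is polynomial in $\lambda$, with
leading coefficient $\pm2\ell^2[K_+,K_-]$.

Let $\rho\ne\pm\alpha$ be a root, and choose $X\in\ker d\alpha$ with
$\rho(X)\ne0$. By (\ref{diag}), the $\rho$-component of $T^{-1}RT$ is
annihilated by $X-\lambda\rho(X)-\rho(\eta(X))$. A nonzero Laurent series in
$\lambda^{-1}$ cannot have this property, as its leading term shows. The
same applies to $R'$. Hence $T^{-1}RT$ and $T^{-1}R'T$ take values in
$\mathfrak h\oplus\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha}$. It follows
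that $T^{-1}ST$ takes values in the subalgebra $\mathfrak{sl}_2$ generated
by $K_+$ and $K_-$.

Let $V_{ij}$ be the four-dimensional space with the coordinates
$p_i,p_j,q_i,q_j$. This $\mathfrak{sl}_2$ acts on $V_{ij}$ as two copies of
its two-dimensional representation, and it annihilates $V_{ij}^\perp$. The
determinant of $T^{-1}ST$ on each copy is $\Delta=-\frac14\tr S^2$. It is a
polynomial in $\lambda$, and it is nonzero because $[K_+,K_-]$ is a nonzero
semisimple element.

Make this construction for one wave from each of the $n/2$ index pairs,
and fix a point $z$ at which all the $\ell$ are nonzero. For each pair,
the image $E_{ij}$ of $S$ is a four-dimensional subspace of
$\C(\lambda)^{2n+1}$. Over the field of Laurent series in $\lambda^{-1}$ it
becomes $TV_{ij}$. So the $E_{ij}$ are nondegenerate and mutually
orthogonal.

The leading term argument also shows that $T^{-1}\Psi_0$ has no components
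of weights $\pm z^l$. Hence $\Psi_0$ is orthogonal to every $E_{ij}$.
Since the pairs cover all the indices, we have an orthogonal decomposition
\begin{equation}
\C(\lambda)^{2n+1}=\C(\lambda)\Psi_0\oplus\bigoplus E_{ij} . \label{split}
\end{equation}

Let $\Gamma$ be the Gram matrix of $E_{ij}$ in some basis over
$\C(\lambda)$, and let $\hat S$ be the matrix of $S|_{E_{ij}}$ in this
basis. The matrix $\Gamma\hat S$ is skew-symmetric and
$\det\hat S=\Delta^2$. Therefore
\[
\det\Gamma=\bigl(\operatorname{Pf}(\Gamma\hat S)/\Delta\bigr)^2
\]
is a square in $\C(\lambda)$. In the standard basis the Gram determinant of
the whole space is the nonzero constant $(-1)^nk$, and a change of basis
multiplies it by a square. By (\ref{split}) and (\ref{psi0}),
$k(\lambda^2-kc)$ is then a square in $\C(\lambda)$. This forces $c=0$.

Thus {\it for $kc\ne0$ at least one index belongs to no element of
$\mathcal R$.} There are then at most $\lfloor(n-1)/2\rfloor$ index pairs,
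and (\ref{count}) gives $\nu\le2\lfloor(n-1)/2\rfloor$. This completes the
proof of (\ref{main}).

\begin{thebibliography}{99}
\small

\bibitem{Dar10}
Darboux, G.: Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees
curvilignes. Paris: Gauthier-Villars 1910.

\bibitem{RSa96}
Razumov, A. V., Saveliev, M. V.: Riemannian manifolds with diagonal metric.
The Lam\'e and Bourlet systems. solv-int/9612004.

\bibitem{BTe91}
Beals, R., Tenenblat, K.: An intrinsic generalization for the wave and
sine-Gordon equations. In: Differential Geometry. Pitman Monographs
{\bf 52}, 25--46. Harlow: Longman 1991.

\bibitem{Ami81}
Aminov, Yu. A.: Isometric immersions of domains of $n$-dimensional
Lobachevsky space in $(2n-1)$-dimensional Euclidean space. Math. USSR
Sbornik {\bf 39}, 359--386 (1981).

\bibitem{TTe80}
Tenenblat, K., Terng, C.-L.: B\"acklund's theorem for $n$-dimensional
submanifolds of $R^{2n-1}$. Annals Math. {\bf 111}, 477--490 (1980);
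Terng, C.-L.: A higher dimension generalization of the sine-Gordon equation
and its soliton theory. Annals Math. {\bf 111}, 491--510 (1980).

\bibitem{ABT86}
Ablowitz, M. J., Beals, R., Tenenblat, K.: On the solution of the
generalized wave and generalized sine-Gordon equations. Stud. Appl. Math.
{\bf 74}, 177--203 (1986).

\bibitem{TWi93}
Tenenblat, K., Winternitz, P.: On the symmetry groups of the intrinsic
generalized wave and sine-Gordon equations. J. Math. Phys. {\bf 34},
3527--3542 (1993).

\bibitem{BFT96}
Barbosa, J. L., Ferreira, W., Tenenblat, K.: Submanifolds of constant
sectional curvature in pseudo-Riemannian manifolds. Ann. Global Anal. Geom.
{\bf 14}, 381--401 (1996).

\bibitem{FPe96}
Ferus, D., Pedit, F.: Isometric immersions of space forms and soliton
theory. Math. Ann. {\bf 305}, 329--342 (1996).

\bibitem{BDPT02}
Br\"uck, M., Du, X., Park, J., Terng, C.-L.: The submanifold geometries
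associated to Grassmannian systems. Mem. Amer. Math. Soc. {\bf 155},
no.~735 (2002).

\bibitem{DTo02}
Dajczer, M., Tojeiro, R.: An extension of the classical Ribaucour
transformation. Proc. London Math. Soc. {\bf 85}, 211--232 (2002).

\bibitem{GTo17}
Guimar\~aes, D., Tojeiro, R.: The vectorial Ribaucour transformation for
submanifolds of constant sectional curvature. arXiv:1706.02405.

\bibitem{Zak98}
Zakharov, V. E.: Description of the $n$-orthogonal curvilinear coordinate
systems and Hamiltonian integrable systems of hydrodynamic type, I.
Duke Math. J. {\bf 94}, 103--139 (1998).

\bibitem{Kri97}
Krichever, I. M.: Algebraic-geometrical $n$-orthogonal curvilinear
coordinate systems and solutions to the associativity equations.
Funct. Anal. Appl. {\bf 31}, 25--39 (1997), hep-th/9611158.

\bibitem{Bia24}
Bianchi, L.: Lezioni di geometria differenziale, Vol. 2, Part 2.
Bologna: Zanichelli 1924.

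\bibitem{Lie81}
Lie, S.: Diskussion der Differentialgleichung $s=F(z)$. Arch. Math.
Naturvid. {\bf 6}, 112--124 (1881).

\bibitem{Gou98}
Goursat, E.: Le\c cons sur l'int\'egration des \'equations aux d\'eriv\'ees
partielles du second ordre, Vol. 2. Paris: Hermann 1898.

\bibitem{AKa97}
Anderson, I. M., Kamran, N.: The variational bicomplex for hyperbolic
second-order scalar partial differential equations in the plane.
Duke Math. J. {\bf 87}, 265--319 (1997).

\bibitem{Kru11}
Kruglikov, B.: Laplace transformation of Lie class $\omega=1$
overdetermined systems. J. Nonlinear Math. Phys. {\bf 18}, 583--611 (2011).

\bibitem{DLo06}
Degasperis, A., Lombardo, S.: Exact solutions of the 3-wave resonant
interaction equation. Physica D {\bf 214}, 157--168 (2006), nlin/0509038.

\bibitem{DSo85}
Drinfeld, V. G., Sokolov, V. V.: Lie algebras and equations of
Korteweg-de Vries type. J. Soviet Math. {\bf 30}, 1975--2036 (1985).

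\end{thebibliography}
\end{document}
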